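# How Long Does Non-Bayesian Social Learning Take? A Phase Transition on Large Random Digraphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how long $n$ agents need to reach expected error $\varepsilon$ when they combine Bayesian updating with linear averaging of beliefs. For a natural sequence of sparse random digraphs, we find this time up to constant factors, for all $n$ and all small $\varepsilon$. The set of states is any finite set, and the agents may be of several types, none of which can identify the truth alone. If the population's information about every false state exceeds a threshold set by the entropy of the averaging weights, the time is of order $\log(1/\varepsilon)$. Below the threshold, it is polynomial in $\min\{n,1/\varepsilon\}$, with an explicit exponent. At the threshold, it is of order $\log^3(1/\varepsilon)$ in a large population. No balanced network is slower by more than a constant factor, even if its links depend on the agents' beliefs. We also show that weak signals force an error of order at least $1/t$, up to time of order $n$, on fixed expanders and on tori of dimension at least three.

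## 1 INTRODUCTION

People who form an opinion usually rely on both their own experience and the opinions of others. The model of Jadbabaie, Molavi, Sandroni and Tahbaz-Salehi [1] is a standard description of this process. In each period, an agent applies Bayes' rule to a private signal and averages the result with her neighbors' beliefs. On a strongly connected network, the agents learn any identifiable state almost surely. Parasnis, Franceschetti and Touri [2] extended this conclusion to random digraphs with much weaker connectivity. They left open the asymptotic and non-asymptotic rates of learning, as well as the case of dependent random graphs.

The rule is usually described as exponentially fast. That description is correct when the network is fixed and time tends to infinity [3], [5]. However, the exponent is the Lyapunov exponent of a product of random matrices, which is rarely computable. It also describes only the period in which beliefs are so accurate that the dynamics are nearly linear. It does not tell us how long a large society needs to bring its error down to one percent.

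This paper answers that question and shows that a large society often learns only polynomially fast. Our contributions are the following.

1. ***The Learning Time on Random Digraphs:*** Theorem 1 gives the order of the learning time jointly in the population size and the accuracy. There are five regimes, and all of them are identified by explicit conditions.
2. ***An Information–Entropy Threshold:*** Learning is exponentially fast, uniformly in the population size, exactly when the self-weight times the average relative entropy of the signals exceeds the entropy of the weights, for every false state.
3. ***The Slowest Balanced Network:*** The upper bound holds for every balanced network, including dependent and belief-dependent ones. Independent random sampling is therefore a worst case.
4. ***A Barrier on General Networks:*** Theorem 2 gives an explicit lower bound on the error for every deterministic sequence of digraphs on which two random walks rarely meet.

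*Related works:* Jadbabaie, Molavi and Tahbaz-Salehi [3] bound the asymptotic exponent through the linearized dynamics and through weighted relative entropies. Molavi and Jadbabaie [4] use bounds on the exponent to show that large balanced networks are much slower than a central observer. For the diffusion variant of the rule, Kayaalp, İnan, Telatar and Sayed [5] identify the exponent as a Lyapunov exponent, compute it for rank-one networks, and compare it with that of log-linear pooling. Oukaci, Rodríguez Farrés and Cerquides [6] bound asymptotic rates for more general aggregation rules. Non-asymptotic guarantees are known for log-linear rules [7], whose analysis reduces to a linear system. We know of no earlier matching finite-time bounds for the linear rule on large networks.

Our regimes have counterparts in probability theory. The entropy threshold is that of multiplicative cascades [8], and we use the size-biasing method developed for them [9]. The polynomial decay laws of Corollary 1 also govern conductances of randomly weighted trees, as shown by Hu and Shi [10] and Rousselin [11]. The cubic logarithmic scale appears in [12]. The linearized dynamics form a directed polymer on sparse random matrices, a model of Cook and Derrida [13], and finite-size effects of order $\log^{-2}n$ go back to Brunet and Derrida [14]. These works do not cover our setting, which has a finite population, dependent links, and several hypotheses coupled by Bayes' rule. Our proofs do not use their theorems.

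Section 2 presents the model, and Section 3 introduces the Markov chain that determines the regimes. Section 4 states and proves the main results. Section 5 gives applications, and Section 6 concludes.

**Notation:** We write $[n]=\{1,\dots,n\}$, $x\wedge y=\min\{x,y\}$ and $x_+=\max\{x,0\}$. Logarithms are natural. For matrices, $A(t_2:t_1)=A(t_2-1)\cdots A(t_1)$ and $A(t:t)=I$. For a function on a finite set, $\|\cdot\|$ is the maximum norm. The letters $c$ and $C$ denote positive constants that may change between occurrences. They depend only on the likelihoods, the type shares, the weights and the parameter $\eta$ introduced below. We write $f\asymp g$ if $cg\le f\le Cg$.

## 2 PROBLEM FORMULATION

### 2.1 The Non-Bayesian Learning Model

#### 2.1.1 Beliefs and Observations

Let $\Theta$ be a finite set of at least two states, and let $\theta^*$ be the true one. Agent $i\in[n]$ holds a probability distribution $\mu_{i,t}$ on $\Theta$ at time $t$. She has a type $a(i)$ in a finite set $\mathcal A$. We assume the following.

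1. Type $a$ makes up a share $\nu_a>0$ of the population, and $n\nu_a\ge2$.
2. Type $a$ has a finite signal space and likelihoods $l_a(s|\theta)\ge l_0>0$.
3. The signals $\omega_{i,t}$ are independent across agents and times, and $\omega_{i,t}$ has law $l_{a(i)}(\cdot|\theta^*)$.

The likelihood ratio $L_{a,\theta}(s)=l_a(s|\theta)/l_a(s|\theta^*)$ lies in $[l_0,1/l_0]$ and has mean one under the true state. We say that type $a$ *detects* $\theta$ if $L_{a,\theta}\not\equiv1$.

#### 2.1.2 Network Structure and the Update Rule

Given row-stochastic matrices $A(t)$, the rule of [1], [2] is

$$\mu_{i,t+1}=A_{ii}(t)\,\mathrm{BU}_{i,t+1}+\sum_{j\ne i}A_{ij}(t)\mu_{j,t},\qquad \mathrm{BU}_{i,t+1}(\theta)\propto l_{a(i)}(\omega_{i,t+1}|\theta)\,\mu_{i,t}(\theta).\tag{1}$$

Except in Theorem 2, all agents use the same positive weights $w_0,\dots,w_d$, where $d\ge1$ and $\sum_kw_k=1$. At time $t$, agent $i$ consults *sources* $J_1(i,t),\dots,J_d(i,t)\in[n]\setminus\{i\}$, not necessarily distinct. Thus

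$$\mu_{i,t+1}=w_0\,\mathrm{BU}_{i,t+1}+\sum_{k=1}^dw_k\,\mu_{J_k(i,t),t}.\tag{2}$$

Let $\mathcal F_t$ be generated by the signals up to time $t$ and the sources up to time $t-1$. We write $\mathbb E_t$ and $\mathbb P_t$ for conditioning on $\mathcal F_t$. The signals at time $t+1$ are independent of $\mathcal F_t$ and the time-$t$ sources jointly. The sources may otherwise depend on one another and on the past.

**Definition 1 (Balanced network).** The network is balanced if, for all $t,j,k$ and $a$,

$$\sum_{i:\,a(i)=a}\mathbb P_t\big(J_k(i,t)=j\big)=\nu_a.\tag{3}$$

In words, every agent has the same expected audience, and that audience is representative of the population. The matrix $\mathbb E_tA(t)$ is then doubly stochastic, so this is a conditional form of the Class $\mathcal P^*$ assumption of [2]. With one type, every network in which the maps $J_k(\cdot,t)$ are permutations is balanced. This includes all sequences of $d$-regular digraphs with equal neighbor weights.

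**Definition 2 (The random network $\mathcal R_n$).** In $\mathcal R_n$, all sources are drawn independently. To draw a source, agent $i$ picks a type with probabilities $(\nu_a)$ and then a uniformly random agent of that type other than herself.

The network $\mathcal R_n$ is balanced, and it satisfies $\mathbb P(J_k(i,t)=j)\le2/n$.

### 2.2 The Learning Time

Fix $\eta\in(0,1/2]$. We call a profile of priors *admissible* if $\mu_{i,0}(\theta^*)\ge\eta$ for all $i$.

**Definition 3 (Error and learning time).** With the supremum taken over admissible priors, let

$$e_n(t)=\sup\ \frac1n\sum_{i=1}^n\mathbb E\big[1-\mu_{i,t}(\theta^*)\big],\qquad T_n(\varepsilon)=\min\{t:e_n(t)\le\varepsilon\}.$$

## 3 A Size-Biased Markov Chain and the Five Regimes

Fix a false state $\theta$. Near the truth, rule (2) splits a belief $x$ in $\theta$ into pieces. The owner keeps $w_0Lx$, and her listeners receive $w_kx$. Following one piece, chosen in proportion to its size, gives a Markov chain.

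**Definition 4 (Size-biased chain).** From $(x,a)$, the chain moves to $(Mx,a')$, where

- $(M,a')=(w_0L_{a,\theta}(s),\,a)$ with probability $w_0\,l_a(s|\theta)$, for each signal $s$;
- $(M,a')=(w_k,\,a'')$ with probability $w_k\nu_{a''}$, for each $k\ge1$ and $a''\in\mathcal A$.

We write $E_a$ for expectation over this step and $Ph(x,a)=E_a\,h(Mx,a')$.

Let $x_i\ge0$ be $\mathcal F_t$-measurable, let $L_i=L_{a(i),\theta}(\omega_{i,t+1})$, and let $g(x,a)=xh(x,a)$. On a balanced network, (3) gives

$$\mathbb E_t\sum_i\Big[g\big(w_0L_ix_i,a(i)\big)+\sum_{k\ge1}g\big(w_kx_{J_k(i,t)},a(i)\big)\Big]=\sum_jx_j\,Ph\big(x_j,a(j)\big).\tag{4}$$

Two quantities describe the chain. The first is its drift. Let

$$D_{a,\theta}=\sum_sl_a(s|\theta)\log L_{a,\theta}(s),\qquad H=-\sum_{k=0}^dw_k\log w_k,\qquad \beta_\theta=w_0\sum_a\nu_aD_{a,\theta}-H.$$

Put $\psi(a)=w_0D_{a,\theta}/(1-w_0)$ and $\xi=\log M+\psi(a')-\psi(a)$. Direct calculation gives, for every $a$,

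$$E_a\,\xi=\beta_\theta,\qquad \sigma_a^2:=E_a\,\xi^2>0.\tag{5}$$

The second claim holds because a step of the first kind with $L_{a,\theta}(s)\le1$ has $\xi\le\log w_0<0$.

The second quantity is the Perron root $\rho_\theta(q)$ of the positive matrix

$$\Lambda(q)_{aa'}=\mathbf 1\{a=a'\}\,w_0^{1+q}\,\mathbb E L_{a,\theta}^{1+q}+\nu_{a'}\sum_{k\ge1}w_k^{1+q}.$$

Let $v_q$ be its positive right eigenvector, normalized by $\sum_a\nu_av_q(a)=1$. Then

$$P\big(x^qv_q(a)\big)=\rho_\theta(q)\,x^qv_q(a).\tag{6}$$

The Perron root is simple, so $\rho_\theta$ and $v_q$ are smooth in $q$. The entries of $\Lambda$ are log-convex in $q$, so $\rho_\theta$ is convex by Kingman's theorem [15]. The matrix $\Lambda(0)$ is stochastic with stationary law $\nu$. Hence $\rho_\theta(0)=1$ and $\rho_\theta'(0)=\nu^T\Lambda'(0)\mathbf 1=\beta_\theta$.

**Definition 5 (Regimes).** The regime of $\theta$ and its time scale $\tau_\theta(N)$, for $N\ge1$, are as follows.

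| Regime | Condition | $\tau_\theta(N)$ |
|---|---|---|
| 1 | $\beta_\theta>0$ | $1$ |
| 2 | $\beta_\theta=0$ | $\log^2(eN)$ |
| 3 | $\beta_\theta<0$ and $\rho_\theta(1)>1$ | $N^{\kappa}$ |
| 4 | $\beta_\theta<0$ and $\rho_\theta(1)=1$ | $N/\log(eN)$ |
| 5 | $\beta_\theta<0$ and $\rho_\theta(1)<1$ | $N$ |

In Regime 3, $\kappa$ is the unique root of $\rho_\theta(\kappa)=1$ in $(0,1)$. A *slowest state* is a false state with the highest regime and, in Regime 3, the largest $\kappa$. We call its regime the regime of the model and denote its time scale by $\tau$.

The function $\tau$ is nondecreasing. It satisfies $\tau\ge1$, $\tau(2N)\le4\tau(N)$ and $\tau_\theta\le C\tau$ for every false $\theta$.

## 4 The Main Result and its Derivation

Theorem 1 rests on two assumptions.

I. **(Identifiability).** Every false state is detected by some type.

II. **(Balance).** The beliefs follow (2) on a balanced network.

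**Theorem 1.** *Let $N=\min\{n,1/\varepsilon\}$ and*

$$\Phi_n(\varepsilon)=\begin{cases}\tau(N)\,\log(1/\varepsilon)&\text{in Regimes 1 and 2},\\[2pt] \tau(N)\,\log\!\big(e+\frac1{n\varepsilon}\big)&\text{in Regimes 3, 4 and 5}.\end{cases}$$

*Under Assumption I, there are constants $c,C,\varepsilon_0>0$ such that the following hold for all $n$ and all $\varepsilon\le\varepsilon_0$.*

*(i) On every network satisfying Assumption II, $e_n(t)\le\varepsilon$ for all $t\ge C\,\Phi_n(\varepsilon)$.*

*(ii) On $\mathcal R_n$, we have $T_n(\varepsilon)\ge c\,\Phi_n(\varepsilon)$.*

*In particular, $T_n(\varepsilon)\asymp\Phi_n(\varepsilon)$ on $\mathcal R_n$.*

The lower bound is attained by the prior that is uniform on $\theta^*$ and a slowest state. When $|\Theta|=2$, this is the uniform prior.

The intuition is that the linearized dynamics preserve the expected total belief in a false state. This total decreases appreciably only after some piece has been amplified until it is of order one, or comparable to the whole total. From an average level $\varepsilon$, either event needs amplification by a factor of about $N$. The scale $\tau(N)$ is the waiting time for it.

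The second theorem requires neither balance nor common weights.

**Theorem 2.** *Let the beliefs follow (1) for a deterministic sequence $A(t)$, and let $\chi=\max_{a,\theta}\operatorname{Var}L_{a,\theta}>0$. Suppose that $n'>0$ and $g\ge0$ satisfy*

$$\sum_jA(t+r:t)_{ij}^2\le g(r)+\frac1{n'}\quad\text{for all } i\text{ and all }t,r\ge0,\qquad \chi\sum_{r\ge0}g(r)\le\frac12.\tag{7}$$

*If $1-\mu_{j,0}(\theta^*)\ge\eta$ for all $j$, then for every $i$ and $t\ge1$,*

$$\mathbb E\big[1-\mu_{i,t}(\theta^*)\big]\ge\min\Big\{\frac\eta2,\ \frac1{16\,n'\,(e^{2\chi t/n'}-1)}\Big\}.$$

The sum over $j$ in (7) is the probability that two independent random walks, traced backward from agent $i$, are at the same agent after $r$ steps. For $t\le n'/\chi$, the lower bound is at least $\min\{\eta/2,\,1/(112\chi t)\}$.

### Using the Size-Biased Chain to Analyze Social Learning

We assume I and II and fix an admissible prior. Put $x_{i,t}(\theta)=\mu_{i,t}(\theta)$ for false $\theta$, and put $p_{i,t}=\mu_{i,t}(\theta^*)$ and $y_{i,t}=1-p_{i,t}$. The relative error of agent $i$'s forecast of the signal $s$ is

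$$\Delta_{i,t}(s)=\sum_\theta\mu_{i,t}(\theta)\big(L_{a(i),\theta}(s)-1\big).$$

It has mean zero under the true state. It also satisfies $1+\Delta_{i,t}\in[l_0,1/l_0]$ and $\|\Delta_{i,t}\|\le y_{i,t}/l_0$. Bayes' rule reads

$$\mathrm{BU}_{i,t+1}(\theta)=\frac{\mu_{i,t}(\theta)\,L_{a(i),\theta}(\omega_{i,t+1})}{1+\Delta_{i,t}(\omega_{i,t+1})}.\tag{8}$$

We use the convex potential $U(\mu)=\mu(\theta^*)^{-1/2}-1$ and the sums

$$S_t=\sum_iU(\mu_{i,t}),\qquad Y_t=\sum_iy_{i,t},\qquad Q_t=\sum_iy_{i,t}^2,\qquad R_t=\sum_iy_{i,t}^2\,p_{i,t}^{-1/2}.$$

For $y=1-p$, we have $y/2\le p^{-1/2}-1\le yp^{-1/2}\le y+y^2p^{-1/2}$. Therefore

$$Y_t/2\le S_t\le Y_t+R_t,\qquad Q_t\le R_t,\qquad S_0\le Cn.\tag{9}$$

***1) Dissipation of False Beliefs:*** A forecast can be exact even when the belief is wrong, because false states can cancel. The first lemma shows that this cannot persist for two periods. It is a quantitative form of the multi-step forecast argument of [1].

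**Lemma 1.** *If $a(i)$ detects $\theta$, then for every $u\in(0,\infty]$,*

$$\big(x_{i,t}(\theta)\wedge u\big)^2\le C\Big[\big(\|\Delta_{i,t}\|\wedge u\big)^2+\mathbb E_t\big(\|\Delta_{i,t+1}\|\wedge u\big)^2\Big].$$

**Proof:** Condition on $\mathcal F_t$ and on the sources of $i$, and drop the subscripts $i$, $t$ and $a(i)$. Write $\Delta[\mu]$ for the forecast error of a belief $\mu$, which is linear in $\mu$. Let $\mathrm{BU}^s$ be the Bayesian update after the signal $s$, and let $\Delta^s$ be the resulting value of $\Delta_{i,t+1}$.

By (2), $\Delta^s-w_0\Delta[\mathrm{BU}^s]$ does not depend on $s$. Moreover, $\mu$ is a convex combination of the $\mathrm{BU}^s$, with weights $l(s|\theta^*)(1+\Delta(s))$. It follows that

$$\|\Delta[\mathrm{BU}^s]\|\le\|\Delta\|+\frac2{w_0}\max_{s'}\|\Delta^{s'}\|.$$

On the other hand, (8) gives

$$(1+\Delta(s))\,\Delta[\mathrm{BU}^s](s)-\Delta(s)=\sum_{\theta'}\mu(\theta')\big(L_{\theta'}(s)-1\big)^2\ge\mu(\theta)\big(L_\theta(s)-1\big)^2.$$

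Choosing $s$ with $L_\theta(s)\ne1$ yields $\mu(\theta)\le C(\|\Delta\|+\max_{s'}\|\Delta^{s'}\|)$. Each signal has probability at least $l_0$, so the claim follows. $\square$

**Lemma 2.** *The process $S_t$ is a supermartingale, and*

$$\sum_{r\ge t}\mathbb E_tR_r\le CS_t.\tag{10}$$

*Moreover, fix $u>0$ and let $\mathcal N_r=\sum_i(\|\Delta_{i,r}\|\wedge u)^2$. On the event $\{\max_iy_{i,t}\le4u\}$,*

$$Q_t\le C\,\mathbb E_t\big[\mathcal N_{t+1}+\mathcal N_{t+2}\big].\tag{11}$$

**Proof:** Let $F_{i,t}=p_{i,t}^{-1/2}\|\Delta_{i,t}\|^2$. By (8), $U(\mathrm{BU}_{i,t+1})+1=p_{i,t}^{-1/2}\sqrt{1+\Delta_{i,t}(\omega_{i,t+1})}$. Strict concavity of the square root gives $\mathbb E_tU(\mathrm{BU}_{i,t+1})\le U(\mu_{i,t})-cF_{i,t}$.

Averaging produces the Jensen gap

$$G_{i,t}=w_0U(\mathrm{BU}_{i,t+1})+\sum_{k\ge1}w_kU(\mu_{J_k(i,t),t})-U(\mu_{i,t+1})\ge0.$$

Summing over $i$ and using (3), we obtain

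$$\mathbb E_tS_{t+1}\le S_t-\sum_i\big(cF_{i,t}+\mathbb E_tG_{i,t}\big).\tag{12}$$

So $S_t$ is a supermartingale.

The definition of $G_{i,t}$ and the bound $\mathrm{BU}_{i,t+1}(\theta^*)\le p_{i,t}/l_0$ imply

$$p_{j,t}^{-1/2}\le C\big(G_{i,t}+p_{i,t+1}^{-1/2}\big)\quad\text{if } j=i\text{ or } j\text{ is a source of } i.\tag{13}$$

Fix a false state $\theta$ and a type $a$ that detects it. Let $i$ have type $a$, and let $j$ be one of her sources at time $t$. Then $x_{j,t}(\theta)\le1\wedge Cx_{i,t+1}(\theta)$. By (13),

$$x_{j,t}(\theta)^2p_{j,t}^{-1/2}\le C\big(G_{i,t}+x_{i,t+1}(\theta)^2p_{i,t+1}^{-1/2}\big).$$

Next, apply Lemma 1 at time $t+1$ with $u=\infty$. Using (13) with $j=i$ and the boundedness of $\Delta$, we get

$$x_{i,t+1}(\theta)^2p_{i,t+1}^{-1/2}\le C\big(F_{i,t+1}+\mathbb E_{t+1}[G_{i,t+1}+F_{i,t+2}]\big).$$

Sum over the agents $i$ of type $a$ and their sources, and take $\mathbb E_t$. By (3), each $j$ is counted at least $\nu_a$ times in expectation. Summing over $\theta$ and using (12) gives $R_t\le C\,\mathbb E_t[S_t-S_{t+3}]$, which telescopes to (10).

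For (11), the same pairs $(i,j)$ satisfy $x_{j,t}(\theta)\le C(x_{i,t+1}(\theta)\wedge u)$. Apply Lemma 1 at time $t+1$ and sum in the same way. $\square$

***2) Contraction While the Error Exceeds $1/n$:*** In this step and the next, the model is in one of Regimes 2–5.

Lemma 6 in the Appendix provides, for each false $\theta$ and each $b\le b_0$, a bounded function $h_\theta(x,a)$ that is nondecreasing in $x$. For $u\in(0,1]$, set

$$\mathcal H_t=\sum_{\theta\ne\theta^*}\sum_ix_{i,t}(\theta)\,h_\theta\big(x_{i,t}(\theta)/u,\,a(i)\big),\qquad\text{so that } |\mathcal H_t|\le CY_t.$$

The map $x\mapsto xh_\theta(x/u,a)$ is superadditive because $h_\theta$ is nondecreasing. It is also $C$-Lipschitz, uniformly in $u$. By (8), replacing $\mathrm{BU}_{i,t+1}(\theta)$ by $L_ix_{i,t}(\theta)$ therefore changes its value by at most $Cy_{i,t}^2$. Combining (2), (4) and Lemma 6 gives

$$\mathbb E_t\mathcal H_{t+1}-\mathcal H_t\ge\frac{Y_t-C_0\,nbu}{\tau(1/b)}-\frac Cu\,Q_t.\tag{14}$$

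**Lemma 3.** *There is a constant $C_1$ such that, for $b\le b_0$ and every integer $B\ge C_1\tau(1/b)$,*

$$\mathbb E_tS_{t+B}\le C_1nb+S_t/4.$$

**Proof:** Sum (14), with $u=1$, over $B$ periods. By (9), (10) and the supermartingale property,

$$\sum_{r=t}^{t+B-1}\mathbb E_tY_r\le C_0nbB+C\tau(1/b)S_t.$$

We also have $\mathbb E_tS_{t+B}\le\mathbb E_tS_r\le\mathbb E_t[Y_r+R_r]$ for each such $r$. Using (10) again gives $B\,\mathbb E_tS_{t+B}\le C_0nbB+C\tau(1/b)S_t$. $\square$

***3) Contraction Below $1/n$:*** Once the total error is small, the nonlinearity of Bayes' rule is too weak to help. The decay then comes from random fluctuations of $S_t$, which we detect through $\sqrt{S_t}$. Fractional moments are used similarly for directed polymers [16].

**Lemma 4.** *There are an integer $B\le C\tau(n)$ and a constant $c_1\in(0,1)$ such that, for all $t$,*

$$\mathbb E_t\sqrt{S_{t+B}}\le(1-c_1)\sqrt{S_t},\qquad \mathbb E_tS_{t+B}\le S_t/2+\sqrt{S_t}.$$

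**Proof:** Let $\delta=\min\{b_0,\,1/(4C_1),\,1/(12C_0)\}$ and $b=\delta/n$. Take $B=\lceil K\tau(1/b)\rceil$, where $K\ge C_1$ is a large constant chosen below. Then $B\le C\tau(n)$.

If $S_t\ge1$, Lemma 3 gives $\mathbb E_tS_{t+B}\le S_t/2$, and both claims follow. If $S_t<1$, the second claim holds because $\mathbb E_tS_{t+B}\le S_t\le\sqrt{S_t}$. The first claim is immediate when $S_t=0$.

It remains to prove the first claim when $u:=S_t\in(0,1)$. Condition on $\mathcal F_t$ and relabel $t$ as $0$. Let

$$\zeta=\min\{r:S_r\notin[u/2,2u]\}\wedge B.$$

Since $\sqrt{S_r}$ is a supermartingale, it suffices to show that $\mathbb E\sqrt{S_\zeta}\le(1-c)\sqrt u$.

Suppose first that $\mathbb P(\zeta<B)\ge1/2$. Then the claim follows from $\mathbb ES_\zeta\le u$ and the identity

$$\sqrt S=\sqrt u+\frac{S-u}{2\sqrt u}-\frac{(\sqrt S-\sqrt u)^2}{2\sqrt u}.$$

Otherwise $\mathbb E\zeta\ge B/2$. For $r<\zeta$, we have $S_r\le2$ and hence $p_{i,r}\ge1/9$. Thus $Y_r\ge S_r/3\ge u/6$ and $y_{i,r}\le4u$. Optional stopping in (14) gives

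$$\frac{u\,\mathbb E\zeta}{12\,\tau(1/b)}\le Cu+\frac Cu\,\mathbb E\sum_{r<\zeta}Q_r.$$

So $\mathbb E\sum_{r<\zeta}Q_r\ge(cK-C)u^2$. On the other hand, $\mathcal N_r\le CuS_r$ for every $r$. Hence (11) and optional stopping give

$$\mathbb E\sum_{r<\zeta}Q_r\le C\,\mathbb E\Big[\sum_{r<\zeta}\mathcal N_r+\mathcal N_\zeta+\mathcal N_{\zeta+1}\Big]\le C\,\mathbb E\sum_{r<\zeta}\mathcal N_r+Cu^2.$$

We fix $K$ so large that these two bounds imply

$$\mathbb E\sum_{r<\zeta}\mathcal N_r\ge u^2.\tag{15}$$

Now let $Z=w_0\sum_iU(\mathrm{BU}_{i,r+1})+(1-w_0)S_r$. By convexity of $U$,

$$S_{r+1}\le w_0\sum_iU(\mathrm{BU}_{i,r+1})+\sum_i\sum_{k\ge1}w_kU(\mu_{J_k(i,r),r}).$$

Given $\mathcal F_r$, the last double sum is independent of the new signals and has mean $(1-w_0)S_r$. Jensen's inequality therefore gives $\mathbb E_r\sqrt{S_{r+1}}\le\mathbb E_r\sqrt Z$.

We have $\mathbb E_rZ\le S_r$. We also have $0\le Z\le CS_r$, because a Bayesian update multiplies the odds against $\theta^*$ by at most $1/l_0$. Since the signals are independent across agents,

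$$\operatorname{Var}(Z\mid\mathcal F_r)=w_0^2\sum_ip_{i,r}^{-1}\operatorname{Var}\Big(\sqrt{1+\Delta_{i,r}(\omega_{i,r+1})}\ \Big|\ \mathcal F_r\Big)\ge c\,\mathcal N_r.$$

For $r<\zeta$, strong concavity of the square root on $[0,Cu]$ now gives

$$\mathbb E_r\sqrt{S_{r+1}}\le\sqrt{S_r}-cu^{-3/2}\mathcal N_r.$$

Summing up to $\zeta$ and using (15) completes the proof. $\square$

***4) Persistence of False Beliefs:*** For the lower bound, we follow only the part of the false belief that has not been strongly amplified.

**Lemma 5.** *Suppose that the model is in one of Regimes 2–5. There is a constant $b_1>0$ such that, on $\mathcal R_n$,*

$$e_n(t)\ge\frac b8\exp\Big(-\frac{Ct}{\tau(1/b)}\Big)\qquad\text{for all } t\ge0\text{ and } 1/n\le b\le b_1.$$

**Proof:** Let $\theta$ be a slowest state, and let all priors be uniform on $\{\theta^*,\theta\}$. The Bayesian update of $x=\mu(\theta)$ is then

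$$f(x,L)=\frac{Lx}{1-x+Lx}.\tag{16}$$

It is increasing in $x$ and satisfies $f(x,L)\ge Lx-L^2x^2$.

Apply Lemma 7 with $K=3/l_0^2$ and $K'=32/\min_a\nu_a$. This gives a function $V$ and a factor $\gamma=1-C/\tau(1/b)$. We take $b_1\le1/2$ small enough that $\gamma\ge1/2$. Write $V_i(x)=V(x,a(i))$.

We construct adapted vectors $z_t$ with $0\le z_{i,t}\le x_{i,t}(\theta)$ and $V_i(z_{i,t})>0$. Start from $z_{i,0}=b$. Given $z=z_t$, put

$$\tilde z_i=w_0L_iz_i+\sum_{k\ge1}w_kz_{J_k(i,t)},\qquad \hat z_i=\tilde z_i\wedge\Big(w_0f(z_i,L_i)+\sum_{k\ge1}w_kz_{J_k(i,t)}\Big).$$

Define $z'=z_{t+1}$ by $z'_i=\gamma\hat z_i$ if $V_i(\gamma\hat z_i)>0$, and by $z_i'=0$ otherwise. Both required properties are preserved. Since $V$ is nonincreasing and at most $2$, and $\hat z_i\ge\tilde z_i-z_i^2/l_0^2$,

$$z_i'V_i(z_i')\ge\gamma\big[\tilde z_iV_i(\tilde z_i)-2z_i^2/l_0^2\big].\tag{17}$$

Let $|z|=\sum_iz_i$ and

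$$\Psi(z)=\sum_iz_iV_i(z_i)-\frac{|z|^2}{4nb}.$$

Suppose that $\Psi(z)>0$. Then $|z|<8nb$. To estimate $\mathbb E_t\sum_i\tilde z_iV_i(\tilde z_i)$, expand the first factor $\tilde z_i$ into its $d+1$ independent summands. In each resulting term, the argument of $V_i$ is that summand plus a remainder.

- For the summand $w_0L_iz_i$, the remainder has mean at most $2|z|/n\le K'b$.
- For the summand $w_kz_j$, arising on the event $J_k(i,t)=j$, the remainder has mean at most $z_i+2|z|/n$. We average over the agents $i$ of a given type $a'$. By (3), the numbers $\mathbb P(J_k(i,t)=j)/\nu_{a'}$ form a probability distribution on these agents, and each is at most $2/(n\nu_{a'})$. The averaged mean is therefore at most $4|z|/(n\nu_{a'})\le K'b$.

The function $V$ is convex and nonincreasing, so Jensen's inequality lets us replace each remainder by $K'b$. Counting terms as in (4) and applying Lemma 7, we obtain

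$$\mathbb E_t\sum_i\tilde z_iV_i(\tilde z_i)\ge\sum_jz_j\,E_{a(j)}V(Mz_j+K'b,a')\ge\gamma\sum_jz_jV_j(z_j)+\frac3{l_0^2}\sum_jz_j^2.\tag{18}$$

The $\tilde z_i$ are conditionally independent. By (3), $\mathbb E_t|\tilde z|=|z|$ and $\sum_i\mathbb E_t\tilde z_i^2\le l_0^{-2}\sum_jz_j^2$. Hence

$$\mathbb E_t|z'|^2\le\gamma^2\Big(|z|^2+l_0^{-2}\sum_jz_j^2\Big).\tag{19}$$

Since $nb\ge1$, inequalities (17)–(19) give $\mathbb E_t\Psi(z')\ge\gamma^2\Psi(z)$. Thus $\mathbb E_t\Psi(z_{t+1})_+\ge\gamma^2\Psi(z_t)_+$ in all cases.

Finally, $\Psi(z_0)\ge nb/4$ and $\Psi(z_t)_+\le2Y_t$. It follows that $e_n(t)\ge\gamma^{2t}b/8$. $\square$

### Proof of Theorem 1

*Proof of (i):* The average error is at most $2\,\mathbb ES_t/n$, which is nonincreasing in $t$. So it suffices to find one time, at most $C\Phi_n(\varepsilon)$, at which this bound is below $\varepsilon$.

Consider Regimes 2–5. Put $t_k=\sum_{j=1}^k\lceil C_1\tau(2^j/b_0)\rceil$. By Lemma 3 and induction, $\mathbb ES_{t_k}\le C_2\,n2^{-k}$ for a constant $C_2$. Let $k$ be the least nonnegative integer with $2C_22^{-k}\le1/N$. Then

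$$t_k\le C\tau(N)\log(eN)\ \text{ in Regime 2},\qquad t_k\le C\tau(N)\ \text{ in Regimes 3–5}.$$

This proves (i) when $\varepsilon\ge1/n$.

If $\varepsilon<1/n$, then $N=n$ and $\mathbb ES_{t_k}\le1$. By Lemma 4, the expectation of $S_t+(2/c_1)\sqrt{S_t}$ shrinks by the factor $1-c_1/2$ every $B$ periods. After $m$ further blocks of length $B$, the average error is at most $C(1-c_1/2)^m/n$. Taking $m$ of order $\log(e+1/(n\varepsilon))$ proves (i).

Now consider Regime 1. For each false $\theta$, we have $\rho_\theta'(0)>0$. So we can choose $q=q_\theta\in(-1,0)$ with $\rho_\theta(q)<1$. The function $g_\theta(x,a)=x^{1+q}v_q(a)$ is subadditive in $x$. Let

$$\mathcal G_t=\sum_{\theta\ne\theta^*}\sum_ig_\theta\big(x_{i,t}(\theta),a(i)\big),\qquad\text{so that } Y_t\le C\mathcal G_t\le Cn.$$

By (4), (6) and (8),

$$\mathbb E_t\mathcal G_{t+1}\le\sum_{\theta\ne\theta^*}\sum_i\big(\rho_\theta(q_\theta)+Cy_{i,t}\big)\,g_\theta\big(x_{i,t}(\theta),a(i)\big)\le(1-c)\mathcal G_t+CQ_t.$$

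For the last step, treat separately the agents whose $y_{i,t}$ is below and above a small constant. Together with (9) and (10), this shows that

$$\Sigma_t:=\sum_{r\ge t}\mathbb E[\mathcal G_r+S_r]\le C\,\mathbb E[\mathcal G_t+S_t]=C(\Sigma_t-\Sigma_{t+1}).$$

Hence $\mathbb ES_t\le\Sigma_t\le Cne^{-ct}$, as required.

*Proof of (ii):* By (8), $x_{i,t+1}(\theta)\ge w_0l_0^2\,x_{i,t}(\theta)$. Therefore

$$e_n(t)\ge\tfrac12(w_0l_0^2)^t,\tag{20}$$

and $T_n(\varepsilon)\ge c\log(1/\varepsilon)$. This settles Regime 1. It also settles every regime when $n<1/b_1$.

In the remaining cases, Lemma 5 gives

$$T_n(\varepsilon)\ge c\,\tau(1/b)\log\frac b{8\varepsilon}\qquad\text{for } 1/n\le b\le b_1.$$

In Regime 2, take $b=\max\{\sqrt\varepsilon,1/n\}$. In Regimes 3–5, take $b=\max\{16\varepsilon,1/n\}$. For small $\varepsilon_0$, these choices are allowed and satisfy $\tau(1/b)\asymp\tau(N)$. In both cases the right-hand side is at least $c\,\Phi_n(\varepsilon)$. $\square$

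### Proof of Theorem 2

We adapt the second-moment method for directed polymers [17]. Define

$$\tilde L_{i,t+1}=\sum_{\theta\ne\theta^*}\frac{\mu_{i,t}(\theta)}{y_{i,t}}\,L_{a(i),\theta}(\omega_{i,t+1}).$$

Given $\mathcal F_t$, these variables are independent, with mean one and variance at most $\chi$. With $f$ as in (16), the total errors satisfy

$$y_{i,t+1}=A_{ii}(t)f(y_{i,t},\tilde L_{i,t+1})+\sum_{j\ne i}A_{ij}(t)y_{j,t}.$$

Let $z_t$ solve the same recursion, with the same $\tilde L$, starting from $z_{i,0}=\delta\le\eta$. By monotonicity, $z_t\le y_t$. Let $Z_t$ solve the linear recursion obtained by replacing $f(x,L)$ with $Lx$, starting from $Z_{i,0}=2\delta$.

The map $f(\cdot,L)$ multiplies the odds $x/(1-x)$ by $L$, and the odds are convex in $x$. By induction, $z_{i,t}\le z_{i,t}/(1-z_{i,t})\le Z_{i,t}$.

Unrolling the linear recursion gives

$$Z_{i,t}=2\delta+\sum_{r<t}\sum_jA(t:r+1)_{ij}\,A_{jj}(r)\,(\tilde L_{j,r+1}-1)\,Z_{j,r}.$$

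The summands are centered and orthogonal. Put $m_t=\max_{r\le t}\max_i\mathbb EZ_{i,r}^2$. Then (7) yields

$$m_t\le4\delta^2+\frac{m_t}2+\frac\chi{n'}\sum_{r<t}m_r,\qquad\text{and hence}\qquad m_t\le8\delta^2\Big(1+\frac{2\chi}{n'}\Big)^t.$$

For any $L>0$ with mean one and variance at most $\chi$,

$$\mathbb Ef(x,L)=x-x^2(1-x)\,\mathbb E\frac{(L-1)^2}{1-x+Lx}\ge x-\chi x^2.$$

Therefore

$$\min_i\mathbb Ez_{i,t}\ge\delta-\chi\sum_{r<t}m_r\ge\delta-4n'\delta^2\big(e^{2\chi t/n'}-1\big).$$

Take $\delta=\min\{\eta,\ 1/(8n'(e^{2\chi t/n'}-1))\}$. The right-hand side is then at least $\delta/2$. $\square$

## 5 APPLICATIONS

### 5.1 The Learning Curve of a Large Society

**Corollary 1.** *Under Assumption I, the following hold on $\mathcal R_n$.*

1. *For $2\le t\le\tau(n)$, the error $e_n(t)$ is of order $t^{-1/\kappa}$ in Regime 3, of order $1/(t\log t)$ in Regime 4, and of order $1/t$ in Regime 5.*
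2. *In Regime 2, $-\log e_n(t)\asymp t^{1/3}$ for $C\le t\le\log^3n$.*
3. *In every regime, the lower and upper limits of $-t^{-1}\log e_n(t)$, as $t\to\infty$, are of order $1/\tau(n)$.*

**Proof:** The upper bounds on $e_n(t)$ follow by inverting Theorem 1(i). For the lower bounds, apply Lemma 5 with $\tau(1/b)\asymp t$, with $\log(1/b)\asymp t^{1/3}$, and with $b=1/n$, respectively. Inequality (20) covers Regime 1 and bounded values of $t$ or $n$. $\square$

Thus learning is exponentially fast with constants independent of $n$ if and only if

$$w_0\sum_a\nu_aD_{a,\theta}>H\qquad\text{for every }\theta\ne\theta^*.$$

**Example 1.** Take two states, one type, $d=1$ and $w_0=w_1=1/2$. Suppose that each binary signal is correct with probability $r\in(1/2,1)$. Then

$$\rho_\theta(q)=2^{-(1+q)}\Big(1+\frac{r^{1+q}}{(1-r)^q}+\frac{(1-r)^{1+q}}{r^q}\Big).$$

For $r<\frac12+\frac1{\sqrt{12}}\approx0.789$, a large society has error of order $1/t$. Exponential learning requires $(2r-1)\log\frac r{1-r}>2\log2$, that is, $r$ above approximately $0.868$. Between these values, the exponent $1/\kappa$ varies continuously over $(1,\infty)$.

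**Remark 1.** The slowdown is caused by linear averaging. Suppose that there is one type, and let $O_i=\mu_i(\theta)/\mu_i(\theta^*)$. For an isolated Bayesian, $\mathbb E\sqrt{O_i}$ shrinks by the factor $\mathbb E\sqrt L<1$ in each period. If (2) is replaced by normalized geometric averaging, the next value $O_i'$ satisfies

$$\sqrt{O_i'}\le L_i^{w_0/2}\Big(w_0\sqrt{O_i}+\sum_{k\ge1}w_k\sqrt{O_{J_k(i,t)}}\Big).$$

On a balanced network, $\mathbb E\sum_i\sqrt{O_i}$ then shrinks by the factor $\mathbb EL^{w_0/2}<1$. Both alternatives need only $O(\log(1/\varepsilon))$ periods, for every $n$.

### 5.2 Learning on Deterministic Networks

**Corollary 2.** *Suppose that Assumption I holds and that each $J_k(\cdot,t)$ is a deterministic permutation. Suppose also that, at every time, every agent is a source of some agent of each type. If (7) holds with $n'\asymp n$, then for $\varepsilon\le\varepsilon_0$,*

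$$T_n(\varepsilon)\asymp\min\{n,1/\varepsilon\}\,\log\Big(e+\frac1{n\varepsilon}\Big).$$

**Proof:** Theorem 2 gives $T_n(\varepsilon)\ge\frac{n'}{2\chi}\log\big(1+\frac1{16n'\varepsilon}\big)$ for $\varepsilon<\eta/2$, which is the lower bound.

For the upper bound, repeat the proof for Regime 5 with $\tau(N)=N$ and $\mathcal H_t=0$. Inequality (14) then holds on any network, because $by\le b^2u+y^2/u$. The other steps use (3) in only two ways. Each agent must be the $k$-th source of one agent in expectation, and each agent must be heard at least $c$ times in expectation by each type. Both properties are assumed here. $\square$

The condition on types is automatic when there is one type. Two families of networks satisfy (7).

- **Expanders.** Suppose that each $A(t)$ is doubly stochastic with second singular value at most $\lambda<1$. Then (7) holds with $n'=n$ and $g(r)=\lambda^{2r}$, provided $\chi\le(1-\lambda^2)/2$.
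- **Tori.** For a lazy simple random walk on a discrete torus of fixed dimension $m\ge3$ with equal side lengths, the standard return-probability bound is $C(1+r)^{-m/2}+C/n$. So (7) holds with $n'\asymp n$ whenever $\chi$ is small enough.

On these networks, sufficiently weak signals give the same learning time as Regime 5.

## 6 CONCLUSIONS AND FUTURE DIRECTIONS

We determined the order of the learning time of the linear non-Bayesian rule on a sequence of sparse random digraphs, and showed that this order is the worst possible among balanced networks. A comparison between information and entropy decides whether a large society learns exponentially or polynomially fast. In the polynomial regimes, the exponential decay found in earlier work governs the error only once it has fallen to order $1/n$.

Three problems remain open.

1. ***General Class $\mathcal P^*$ Chains:*** Theorem 1 uses common weights and equal expected audiences. Unequal social power and long interruptions of communication should change both the threshold and the time scale.
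2. ***Strong Signals on Fixed Graphs:*** Corollary 2 treats weak signals. On a fixed graph, repeated meetings of random walks should shift the boundaries between the regimes.
3. ***Almost-Sure Exponents:*** Theorem 1(i) and the Borel–Cantelli lemma show that the almost-sure exponent is at least $c/\tau(n)$. Our matching bound concerns the expected error only.

## Appendix: Relevant Lemmas

Fix $m\in(0,1)$ such that $m\le M\le1/m$ for every step of every size-biased chain. Write $\ell=\log(1/b)$. For a state $\theta$ in Regimes 3, 4 and 5, respectively, define

$$\varphi(x,a)=x^\kappa v_\kappa(a)-xv_1(a),\qquad \varphi(x,a)=x\big(v_1(a)\log(1/x)-\dot v_1(a)\big),\qquad \varphi(x,a)=xv_1(a).$$

Here $\dot v_q=\partial_qv_q$. By (6) and its derivative in $q$,

$$P\varphi-\varphi=-c_\theta\,xv_1(a),\tag{21}$$

where $c_\theta$ equals $\rho_\theta(1)-1$, $\rho'_\theta(1)$ and $1-\rho_\theta(1)$ in the three cases. Each of these is positive; in Regime 4 this follows from convexity and $\beta_\theta<0$.

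There is a constant $x_0\in(0,1)$ such that $\varphi(\cdot,a)$ is concave and increasing on $[0,x_0]$, with $\varphi(0,a)=0$. On $(0,x_0]$, both $\varphi$ and $x\,\partial_x\varphi$ are of order $1/\tau_\theta(1/x)$.

**Lemma 6.** *Suppose that the model is in one of Regimes 2–5. There is a constant $b_0>0$ with the following property. For each false $\theta$ and each $b\le b_0$, there is a function $h(x,a)$, nondecreasing in $x\ge0$, such that $|h|\le C$, the map $x\mapsto xh(x,a)$ is $C$-Lipschitz, and*

$$x\,(Ph-h)(x,a)\ge\frac{x-Cb}{\tau(1/b)}-Cx^2.$$

**Proof:** If $\theta$ is in Regime 5, take $h=0$ and use $b(x-b)\le x^2$.

Otherwise, let $W=\log(x/b)+\psi(a)$. Choose $\delta$ and $F$ according to the regime of $\theta$.

| Regime of $\theta$ | $\delta$ | $F$ | $PF-F$ |
|---|---|---|---|
| 1 | $1/\ell$ | $\delta W$ | $\beta_\theta\delta$ |
| 2 | $1/\ell^2$ | $\delta W^2$ | $\sigma_a^2\delta$ |
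| 3, 4 | $1/\tau_\theta(1/b)$ | $\varphi-\delta W$ | $-\beta_\theta\delta-c_\theta xv_1(a)$ |

The last column follows from (5) and (21). In every case, $PF-F\ge c\delta-Cx$ and $\delta\ge c/\tau(1/b)$.

For a large constant $K$ and all small $b$, the function $F$ is nondecreasing on $[Kb,x_0]$. In Regimes 3 and 4, this holds because $x\,\partial_x\varphi\ge c/\tau_\theta(1/x)\ge\delta$ on that interval. We also have $|F|+|x\,\partial_xF|\le C$ there, and $|F|\le C\delta$ on $[Kb,Kb/m^2]$.

Let $\bar F$ equal $F$ on $[Kb,x_0]$, extended as a constant in $x$ on each side. Then:

- $P\bar F-\bar F=PF-F$ on $[Kb/m,\,mx_0]$;
- $P\bar F-\bar F\ge-C\delta$ for $x<Kb/m$;
- $P\bar F-\bar F\ge-C$ for $x>mx_0$.

Together these give $P\bar F-\bar F\ge c\delta(1-Cb/x)-Cx$ for all $x>0$. Now take $h=\bar F/(c\delta\,\tau(1/b))$, whose multiplier $1/(c\delta\,\tau(1/b))$ is bounded. $\square$

**Lemma 7.** *Let $\theta$ be in one of Regimes 2–5, and let $K,K'\ge1$ be constants. For all sufficiently small $b$, there is a function $V(x,a)\in[0,2]$, convex and nonincreasing in $x\ge0$, such that $V(b,a)\ge1/2$ and*

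$$E_aV(Mx+K'b,a')\ge\Big(1-\frac C{\tau_\theta(1/b)}\Big)V(x,a)+Kx\qquad\text{whenever } V(x,a)>0.$$

*Here $C$ may also depend on $K$ and $K'$.*

**Proof:** *Regimes 3–5.* Let $\bar\varphi(x,a)=\varphi(x\wedge x_0,a)$. It is concave, nondecreasing and subadditive in $x$. Put $V=(1-K_1\bar\varphi)_+$, which is convex and nonincreasing.

Choose the constant $K_1$ so large that $K_1c_\theta v_1\ge2K$ and that $V>0$ forces $x\le mx_0$. For small $b$, we have $V(b,a)\ge1/2$. Where $V>0$, subadditivity and (21) give

$$E_aV(Mx+K'b,a')\ge V(x,a)+2Kx-C/\tau_\theta(1/b).$$

If $V(x,a)\ge1/2$, the last term is at least $-2CV(x,a)/\tau_\theta(1/b)$. If $V(x,a)<1/2$, then $x$ exceeds a positive constant, so $Kx$ absorbs the last term for small $b$.

*Regime 2.* Let $W=\log(K_2+x/b)+\psi(a)$, where the constant $K_2\ge1$ is large enough that $W\ge1$. Put $\alpha=2\pi/\ell$ and

$$V(x,a)=\Big(\cos(\alpha W\wedge\pi)+\tfrac12\Big)_+.$$

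The second derivative of $\cos(\alpha W)$ in $x$ has the sign of $\sin(\alpha W)-\alpha\cos(\alpha W)$. This is nonnegative for $\alpha\le\alpha W\le\pi$. Hence $V$ is convex and nonincreasing. Also, $V(b,a)\ge1$ for small $b$.

Suppose that $V(x,a)>0$. Then $W<\ell/3$, so $x\le Cb^{2/3}=o(\alpha^2)$ as $b\to0$. At the point $(Mx+K'b,a')$, the value of $W$ becomes $W'=W+\xi+O(e^{-W})$. In particular, $\alpha W'<\pi$ for small $b$.

By (5), $E_a\xi=0$. Taylor's formula and the bound $|\sin(\alpha W)|\le\alpha W$ therefore give

$$E_a\cos(\alpha W')=\cos(\alpha W)-\tfrac12\alpha^2\sigma_a^2\cos(\alpha W)+O\big(\alpha^2We^{-W}+\alpha^3\big).$$

If $V(x,a)\ge1/4$, the expected value of $V$ after the step is at least

$$V(x,a)-C\alpha^2\ge(1-C'\alpha^2)V(x,a)+Kx.$$

If $0<V(x,a)<1/4$, then $\cos(\alpha W)<-1/4$ and $W>\ell/4$. The expected value is then at least $V(x,a)+c\alpha^2\ge V(x,a)+Kx$.

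Since $\alpha^2\asymp1/\tau_\theta(1/b)$, the lemma follows. $\square$
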